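\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cil}{C^{\infty}_{l}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Int}{int}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}\ }

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
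\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Curvature functions of surface laminations]{Curvature functions of surface laminations: the Kazdan--Warner theorem, leaf by leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarez and Smith proved that every negative function on a compact lamination by hyperbolic surfaces is the curvature of a laminated metric. We remove the assumptions on the sign of the function and on the type of the leaves. On any compact surface lamination, a function which is not a non-negative constant on any leaf is a curvature function if and only if it satisfies the Kazdan--Warner sign condition on each leaf. The exception is unavoidable in general, and disappears when the leaves are hyperbolic. In that case we also find all non-positive curvature functions in a given conformal class. For smooth foliations we prove a smooth existence theorem, and we show that Candel's metric need not be smooth, which answers a question of Alvarez and Smith.
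\end{abstract}

\maketitle

\section{Introduction}

\heading{Uniformization of laminations}
A \emph{compact surface lamination} $(X,\cL)$ is a compact metrizable space covered by charts which are products of a plane domain with a transversal. The changes of charts are locally of the form $(z,t)\mapsto(\zeta(z,t),\tau(t))$, with all $z$-derivatives of $\zeta$ continuous. We do not assume orientability. We write $\Cil(X)$ for the space of functions whose leafwise derivatives of all orders exist and are continuous on $X$. A \emph{laminated metric} is a Riemannian metric $g$ on the leaves with the same regularity, and $K_g\in\Cil(X)$ is its Gaussian curvature. The \emph{conformal class} of $g$ consists of the metrics $e^{2u}g$ with $u\in\Cil(X)$, and
\begin{equation}\label{eq.conf}
K_{e^{2u}g}=e^{-2u}(K_g-\Delta_g u).
\end{equation}
A leaf is \emph{elliptic}, \emph{parabolic} or \emph{hyperbolic} according as its universal cover is conformally the sphere, the plane or the disc. Laminated metrics are complete on the leaves, and any two are bi-Lipschitz, so the type does not depend on the metric.

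Candel's theorem \cite{Candel} states that, \emph{if all leaves are hyperbolic, each conformal class contains a unique laminated metric of curvature $-1$}. (The non-orientable case follows by uniqueness from the orientation cover.) Alvarez and Smith \cite{AS} showed that $-1$ may be replaced by any strictly negative element of $\Cil(X)$, as Berger \cite{Berger} had done for closed surfaces. Mu\~niz and Verjovsky \cite{MV} reproved Candel's theorem using the Ricci flow.

\heading{Curvature prescription}
Much more is known for a closed surface. Kazdan and Warner \cite{KW1,KW2} proved that a function is a curvature function as soon as its sign is compatible with the Gauss--Bonnet formula. Our main result extends this to compact surface laminations, in which the three types of leaves may coexist. Let $\Diff_0(X)$ be the group of leaf-preserving homeomorphisms which, together with their inverses, have locally the form of a change of charts, and which are isotopic to the identity through such maps.

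\begin{maintheorem}\label{thA}
Let $(X,\cL)$ be a compact surface lamination, and let $K\in\Cil(X)$ be a function which is not equal to a non-negative constant on any leaf. The following are equivalent.
\begin{enumerate}
\item $K$ takes a negative value on each hyperbolic leaf, a positive value on each elliptic leaf, and values of both signs on each parabolic leaf.
\item $K$ is the curvature of a laminated metric.
\item For every laminated metric $g$, there are $u\in\Cil(X)$ and $\phi\in\Diff_0(X)$ such that $e^{2u}\phi^*g$ has curvature $K$.
\end{enumerate}
\end{maintheorem}

The hypothesis on $K$ cannot be dropped. For each $c\geq0$ we give in \S\ref{ss.sharp} a function, equal to $c$ on one leaf, which is a curvature function on each leaf separately but not on the lamination. The diffeomorphism in (3) cannot be dropped either, even on a closed surface \cite{KW1}. On a minimal lamination the only functions left out are the non-negative constants. Ghys \cite{Ghys1} showed that a conformal class on a lamination by parabolic surfaces may contain no flat metric.

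A hyperbolic leaf carries no complete conformal metric of constant non-negative curvature. In the setting of \cite{AS} we therefore obtain a characterization with no exception.

\begin{corollary}
On a compact lamination by hyperbolic surfaces, $K\in\Cil(X)$ is the curvature of a laminated metric if and only if it is negative somewhere on each leaf. The metric can then be found in any conformal class, up to the action of $\Diff_0(X)$.
\end{corollary}

For non-positive functions no diffeomorphism is needed, and the full conclusion of the theorem of Alvarez and Smith holds under a necessary and sufficient condition.

\begin{maintheorem}\label{thB}
Let $(X,\cL)$ be a compact lamination by hyperbolic surfaces, and let $K\in\Cil(X)$ be non-positive. A given conformal class contains a metric of curvature $K$ if and only if $K$ does not vanish identically on any leaf. This metric is unique.
\end{maintheorem}

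\heading{Smooth prescription}
Alvarez and Smith ask whether their solution, and Candel's metric in particular, is transversally smooth when the data are smooth. If the conformal class is allowed to vary, there are smooth solutions in great generality.

\begin{maintheorem}\label{thC}
Let $\cF$ be a smooth foliation by surfaces of a closed manifold $M$, and let $K\in C^\infty(M)$ be non-constant on each leaf. Then $K$ is the Gaussian curvature of the leaves for some smooth Riemannian metric on $M$ if and only if it satisfies condition \textup{(1)} of Theorem \ref{thA}.
\end{maintheorem}

In a fixed conformal class the answer is negative.

\begin{maintheorem}\label{thD}
For every $\alpha\in(0,1]$ there is a smooth foliation by hyperbolic surfaces of a closed smooth Riemannian $3$-manifold whose Candel metric is not $\alpha$-H\"older.
\end{maintheorem}

Dinh, Nguy\^en and Sibony \cite{DNS} proved that Candel's metric is always H\"older in this setting, and Theorem \ref{thD} shows that there is no universal exponent. For parabolic leaves, non-differentiable uniformizing metrics were found by Glutsyuk \cite{Gl}. Our example also contradicts a smoothness statement for suspensions made in \cite{AS}: see Remark \ref{rem.susp}. We do not know whether Theorem \ref{thC} holds for $K\equiv-1$.

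\heading{Methods}
The outline of the proof of Theorem \ref{thA} is that of Kazdan and Warner \cite{KW2,KW3}. One brings $K\circ\phi$ close to a known curvature function in an integral norm, and then applies the inverse function theorem. On a lamination three difficulties appear. The diffeomorphism must depend continuously on the leaf, whatever the holonomy. Leafwise elliptic operators are in general not Fredholm. Finally, different leaves call for different scales, even when one accumulates on another. We deal with the second difficulty by moving the metric along the gradient of its curvature. This is in the spirit of the fact that the linearized scalar curvature is onto when the curvature is non-constant \cite{FM}.

\heading{Structure of the article}
Section \ref{s.prelim} introduces norms and auxiliary functions. Section \ref{s.elliptic} treats leafwise elliptic equations and proves Theorem \ref{thB}. Section \ref{s.rearr} is devoted to rearranging functions by diffeomorphisms. Theorem \ref{thA} is proved in Section \ref{s.main}, and Theorems \ref{thC} and \ref{thD} in Section \ref{s.smooth}. An appendix recalls known facts about elliptic leaves.

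\section{Laminations and function spaces}\label{s.prelim}

This section collects the elementary constructions used in the sequel. Throughout, $(X,\cL)$ is a compact surface lamination with a laminated metric, $L_p$ is the leaf through $p$, and $d$, $\nabla$, $\Delta$ are taken along the leaves. We use freely partitions of unity of class $\Cil$ \cite[Proposition 1.1]{Candel}. A compact saturated set, that is, a compact union of leaves, is again a compact lamination.

\subsection{Boxes and norms}\label{ss.norms}
Let $Q=[-1,1]^2$. A \emph{box} is a subset $B=Q\times T$ of a chart $(-2,2)^2\times T'$, with $T\subset T'$ compact. Its coordinates are $(z,t)=(x,y,t)$ and its \emph{plaques} are the sets $Q\times\{t\}$. Fix finitely many \emph{reference boxes} whose interiors cover $X$, and a partition of unity $(\xi_B)$ with supports in these interiors. For a function $u$ and a Borel set $E$, put
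\[
\|u\|_k=\max_B\,\sup_{t}\|u(\cdot,t)\|_{W^{k,2}(Q)},\qquad |E|=\|\mathbf 1_E\|_0^2,
\]
where $B$ runs over the reference boxes. Let $H^k$ be the completion of $\Cil(X)$ for $\|\cdot\|_k$, seen as a closed subspace of $\prod_BC^0(T,W^{k,2}(Q))$. Since the leaves have dimension two, there are continuous inclusions
\[
H^2\subset C^0(X)\subset H^0.
\]
By compactness, a plaque of one box meets a bounded number of plaques of another, and the changes of coordinates have bounded derivatives. Hence other reference boxes give equivalent norms, and composition with a fixed element of $\Diff_0(X)$ is bounded for $\|\cdot\|_0$.

\heading{Smoothing}
Let $j_\eps\geq0$ be a standard mollifier on $\R^2$ of small radius $\eps$, and put
\[
\sigma u=\sum_B\xi_B\,(j_\eps*u),
\]
the convolution being taken in the plaques of $B$. The value $\sigma u(p)$ is a weighted mean of $u$ over the reference plaques through $p$. The operator $\sigma$ sends $H^0$ to $\Cil(X)$, and each leafwise derivative of $\sigma u$ is bounded by a multiple of $\|u\|_0$. Moreover
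\begin{equation}\label{eq.sigma}
\|\sigma u-u\|_0\leq C\eps\|u\|_2,\qquad \|\Delta\sigma u\|_\infty\leq C_\eps\osc(u),
\end{equation}
where $\osc(u)$ is the supremum of the oscillations of $u$ on reference plaques. To see the second inequality at $p$, replace $u$ by $u-u(p)$ and use $\sigma1=1$.

\subsection{Cut-off functions}

\begin{lemma}\label{l.outer}
If $E$ is compact and $|E|<\delta$, there is $\rho\in\Cil(X,[0,1])$, equal to $1$ near $E$, with $|\supp\rho|<\delta$.
\end{lemma}

\begin{proof}
Let $|E|<\delta'<\delta$, and let $E_n$ be compact neighbourhoods decreasing to $E$. In a reference box, the area of $E_n\cap(Q\times\{t\})$ is upper semicontinuous in $t$. The sets of $t$ for which it is at least $\delta'$ are compact and nested, with empty intersection. So $|E_n|\leq\delta'$ for large $n$, and we take $\rho$ supported in $E_n$.
\end{proof}

\begin{lemma}\label{l.disjoint}
Let $\mathcal U$ be an open cover of $X$, let $Z$ be compact with $|Z|=0$, and let $\delta>0$. There are $\chi_1,\dots,\chi_N\in\Cil(X,[0,1])$ with $|\{\sum_i\chi_i\neq1\}|<\delta$, whose supports are pairwise disjoint, disjoint from $Z$, and each contained in a member of $\mathcal U$.
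\end{lemma}

\begin{proof}
Each point has arbitrarily small neighbourhoods of the form $\{|z|<r(t)\}$ in a chart, with $r\geq0$ continuous and compactly supported. The boundary of such a set meets each plaque in at most a circle or a point. Cover $X$ by sets $\Lambda_1,\dots,\Lambda_N$ of this form, each with closure in a member of $\mathcal U$. The compact set $E=Z\cup\bigcup_i\partial\Lambda_i$ satisfies $|E|=0$. Take $\rho$ as in Lemma \ref{l.outer}, and let $\chi_i$ be the product of $1-\rho$ with the indicator function of $\Lambda_i\setminus\bigcup_{j<i}\Lambda_j$. This indicator function is locally constant off $E$, so $\chi_i\in\Cil(X)$.
\end{proof}

\subsection{Barriers}

\begin{lemma}\label{l.box}
If $p\neq q$ lie on the same leaf, there is a box in whose interior $q=(0,0,t_0)$ and $p=(0,\frac12,t_0)$.
\end{lemma}

\begin{proof}
The flows of the tangent vector fields of class $\Cil$ which vanish at $q$ generate a subgroup of $\Diff_0(X)$. Its orbits in the connected surface $L_q\setminus\{q\}$ are open, so it acts transitively there. Take any box having $q=(0,0,t_0)$ in its interior, and pull it back by an element of this subgroup sending $p$ to $(0,\frac12,t_0)$.
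\end{proof}

The next lemma plays the role of Ghys' Hahn--Banach argument, reproduced in the appendix of \cite{AS}. Its proof uses a Hopf barrier.

\begin{lemma}\label{l.barrier}
Let $k\geq0$ be a continuous function which does not vanish identically on any leaf. There is $v\in\Cil(X)$ such that $k+\Delta v>0$ on $X$.
\end{lemma}

\begin{proof}
Suppose $k(p)=0$. Choose $q\in L_p$ with $k(q)>0$, and a box as in Lemma \ref{l.box}. Shrinking $T$, we may assume that $k>0$ on $\{|z|\leq\eps\}\times T$ for some $\eps>0$. Put $s=\frac12-|z|^2$. On $\{s>0\}$,
\[
\Delta e^{-A/s}=As^{-4}e^{-A/s}\big((A-2s)|\nabla s|^2+s^2\Delta s\big),
\]
which is positive for $|z|\geq\eps$ if $A$ is large. Let $\tau\geq0$ be continuous and supported in $\Int T$, with $\tau(t_0)=1$. Let $v_p=\tau(t)e^{-A/s}$ on $\{s>0\}$ and $v_p=0$ elsewhere. Then $v_p\in\Cil(X)$, $\Delta v_p\geq0$ on $\{k=0\}$, and $\Delta v_p(p)>0$. By compactness, a finite sum $w$ of such functions has $\Delta w>0$ on $\{k=0\}$. Since $k$ has a positive lower bound on $\{\Delta w\leq0\}$, a small positive multiple of $w$ is the required function.
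\end{proof}

\section{Elliptic equations and non-positive curvature}\label{s.elliptic}

In this section we solve leafwise elliptic equations directly in $H^2$, so that transverse continuity comes with the construction.

\begin{rem}[Regularity]\label{rem.reg}
If $u\in H^2$ satisfies $\Delta u=f_1+f_2u+f_3e^{2u}$ with $f_i\in\Cil(X)$, then $u\in\Cil(X)$. Indeed, interior elliptic estimates bound all leafwise derivatives of $u$, locally uniformly in $(z,t)$. As $u$ is continuous, the Arzel\`a--Ascoli theorem shows that these derivatives are continuous.
\end{rem}

\subsection{Linear equations}

\begin{proposition}\label{p.linear}
Let $P=-\Delta+q$ with $q\in\Cil(X)$. Suppose that $\varphi>0$ and $P\varphi>0$ for some $\varphi\in\Cil(X)$. Then $P:H^2\to H^0$ is an isomorphism. Its inverse preserves $\Cil(X)$, and it preserves the cone of non-negative continuous functions.
\end{proposition}

\begin{proof}
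We begin with the maximum principle. Let $u\in\Cil(X)$ satisfy $Pu\geq0$. If $m=\min(u/\varphi)$ were negative, then $u-m\varphi\geq0$ would vanish at some point. There $P(u-m\varphi)\leq0$, which is absurd. So $u\geq0$. It follows that, for all $u\in\Cil(X)$,
\begin{equation}\label{eq.max}
\|u\|_\infty\leq\frac{\max\varphi}{\min P\varphi}\,\|Pu\|_\infty .
\end{equation}

Next consider $P_0=\lambda-\Delta$, where $\lambda\geq\max(1,\max q)$. For a reference box $B$, let $R_Bf$ be the solution in $W^{1,2}_0(Q)$ of $P_0w=f$ on each plaque. It depends continuously on $t$ when $f$ does, and the energy identity gives $\|w\|_{W^{1,2}}\leq C\lambda^{-1/2}\|f\|_{L^2}$. Choose $\eta_B\in\Cil(X)$ supported in $\Int B$ and equal to $1$ on $\supp\xi_B$. By interior estimates, $Rf=\sum_B\eta_BR_B(\xi_Bf)$ preserves $\Cil(X)$ and extends to a bounded operator $H^0\to H^2$. We have
\[
P_0Rf=f-\sum_B[\Delta,\eta_B]R_B(\xi_Bf).
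\]
The commutators have order one, so $P_0R-\mathrm{Id}$ has norm $O(\lambda^{-1/2})$ on $H^0$. Thus $P_0$ is onto for large $\lambda$, which we now fix. It is injective by Remark \ref{rem.reg} and the maximum principle.

Finally let $P_s=(1-s)P_0+sP$ for $s\in[0,1]$. As $P_s\varphi\geq P\varphi$, the estimate \eqref{eq.max} holds for $P_s$ uniformly in $s$. Given $u\in\Cil(X)$, put $f=P_su$ and $w=P_0^{-1}f\in\Cil(X)$. Then $P_s(u-w)=s(\lambda-q)w$, so that
\[
\|u\|_\infty\leq C\|w\|_\infty\leq C'\|f\|_0 .
\]
Since $P_0u=f+s(\lambda-q)u$, we get $\|u\|_2\leq C''\|P_su\|_0$, and this extends to $H^2$ by density. By the method of continuity \cite[Theorem 5.2]{GT}, $P$ is an isomorphism. The last assertions follow from Remark \ref{rem.reg}, the maximum principle and uniform approximation.
\end{proof}

\subsection{Prescription of non-positive curvature}
The following result makes no assumption on the type of the leaves. The supersolution in its proof is modelled on that of \cite{KW1}.

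\begin{proposition}\label{p.semilinear}
Let $k_0,k\in\Cil(X)$ with $k_0>0$ and $k\geq0$. If $k$ does not vanish identically on any leaf, the equation
\[
\Delta u=ke^{2u}-k_0
\]
has a unique solution in $\Cil(X)$.
\end{proposition}

\begin{proof}
Take $v$ from Lemma \ref{l.barrier}, and $A>0$ with $A(k+\Delta v)\geq k_0$. Put $u_+=m-Av$ and $u_-=-m$. For every large constant $m$ we have $u_-\leq u_+$ and
\[
\Delta u_+\leq Ak-k_0\leq ke^{2u_+}-k_0,\qquad \Delta u_-=0\geq ke^{2u_-}-k_0 .
\]
Fix $\lambda>\max(2ke^{2u_+})$. By Proposition \ref{p.linear}, the map
\[
Su=(\lambda-\Delta)^{-1}(\lambda u-ke^{2u}+k_0)
\]
is order-preserving on $I=\{u\in C^0(X):u_-\leq u\leq u_+\}$ and sends $I$ to itself.

Put $q=2ke^{-2m}$ and $\varphi=m'-v$, with $m'$ so large that $2e^{-2m}\varphi\geq1$. Then $-\Delta\varphi+q\varphi\geq\Delta v+k>0$. Hence $(\lambda-q)\varphi\leq\theta(\lambda-\Delta)\varphi$ for some $\theta\in(0,1)$. If $u,u'\in I$ and $|u-u'|\leq r\varphi$, then
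\[
|Su-Su'|\leq r(\lambda-\Delta)^{-1}\big((\lambda-q)\varphi\big)\leq\theta r\varphi .
\]
So $S$ is a contraction for the norm $\|u/\varphi\|_\infty$. By Remark \ref{rem.reg}, its fixed point lies in $\Cil(X)$, and it is the only solution in $I$. Any two solutions lie in $I$ when $m$ is large enough, which proves uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The condition is necessary because a complete flat surface is not hyperbolic. Conversely, let $g$ be Candel's metric in the given class. By \eqref{eq.conf}, it suffices to apply Proposition \ref{p.semilinear} with $k_0=1$ and $k=-K$.
\end{proof}

\subsection{Slowly varying functions}
We shall need to change the scale of a metric away from a saturated set without creating much curvature.

\begin{lemma}\label{l.slow}
Let $N$ be a neighbourhood of a compact saturated set $Y$, and let $m,\eps>0$. There is a non-negative $u\in\Cil(X)$ such that
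\[
u=0\text{ on }Y,\qquad u\geq m\text{ on }X\setminus N,\qquad|\Delta u|\leq\eps,\qquad\Delta u\leq\eps u .
\]
\end{lemma}

\begin{proof}
If $E$ is compact and disjoint from $Y$, so is the union $\widehat E$ of the reference plaques meeting $E$. Put $E_0=X\setminus\Int N$. Choose inductively continuous functions $f_i:X\to[0,1]$, $1\leq i\leq n$, equal to $1$ on $\widehat E_{i-1}$, with support $E_i$ disjoint from $Y$. On any reference plaque at most one $f_i$ is non-constant. So $f=\frac1n\sum_if_i$ has $\osc(f)\leq1/n$.

Fix a smoothing operator $\sigma$. The function $\rho=(m+1)\sigma f\geq0$ vanishes on $Y$ and equals $m+1$ off $N$. By \eqref{eq.sigma}, $|\Delta\rho|\leq\eps$ for large $n$. Let $u=\eps(\eps-\Delta)^{-1}\rho\geq0$. It vanishes on $Y$, by \eqref{eq.max} applied to the lamination $Y$. Since $(\eps-\Delta)(u-\rho)=\Delta\rho$, the estimate \eqref{eq.max} with $\varphi=1$ gives $|u-\rho|\leq1$. The lemma now follows from $\Delta u=\eps(u-\rho)$.
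\end{proof}

\section{Rearrangement along the leaves}\label{s.rearr}

The aim of this section is a laminated version of the approximation theorem of \cite{KW2}.

\begin{theorem}[Rearrangement]\label{t.rearr}
Let $f,h\in C^0(X)$ satisfy $\inf_{L_p}f\leq h(p)\leq\sup_{L_p}f$ for all $p\in X$. Then
\[
\inf_{\phi\in\Diff_0(X)}\|f\circ\phi-h\|_0=0 .
\]
\end{theorem}

\subsection{Collapsing maps}
Let $B$ be a box and let $\chi:X\to[0,1]$ be continuous, with support in $\Int B$. The associated \emph{collapsing map} $F:X\to X$ is the identity off $B$, and is given in $B$ by
\[
F(x,y,t)=\big(x,(1-\chi(x,y,t))\,y,t\big).
\]
It is continuous. It need not be injective, but it is a limit in measure of diffeomorphisms.

\begin{lemma}\label{l.collapse}
For each $\delta\in(0,1)$ there is $\phi\in\Diff_0(X)$, equal to the identity off $B$ and preserving the plaques of $B$, such that on each plaque $|\phi-F|\leq3\delta$ outside a set of area at most $\delta$.
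\end{lemma}

\begin{proof}
Choose $r<1$ and a continuous $\tau:T\to[0,1]$, supported in $\Int T$, such that $\supp\chi\subset[-r,r]^2\times\{\tau=1\}$. Divide $Q$ into squares $C_j$ of diameter less than $\min(\delta,\frac{1-r}2)$, on which every $\chi(\cdot,t)$ oscillates by less than $\delta$. Choose points $z_j\in\Int C_j$ with distinct abscissae. Around them choose closed discs $D_j\subset\Int C_j$ whose projections $I_j$ to the $x$-axis are pairwise disjoint.

Contracting radially towards $z_j$ in each square, we obtain a smooth isotopy $(\theta_s)_{s\in[0,1]}$ of $Q$, starting at the identity and supported in $\bigcup_j\Int C_j$, such that $\theta_1$ sends all of $Q$, except a set of area at most $\delta$, into $\bigcup_jD_j$. Put $\Theta(z,t)=(\theta_{\tau(t)}(z),t)$.

The discs can now be moved vertically, independently of one another. Let $\alpha_j$ be smooth functions with disjoint compact supports in $(-1,1)$, with $\alpha_j=1$ on $I_j$. Let $\beta$ be smooth with compact support in $(-1,1)$, with $\beta(y)=1$ for $|y|\leq\frac{1+r}2$. Put $m_j(t)=\max(1-\chi(z_j,t),\delta)$, and let $G$ be the time-one map of the vector field
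\[
\sum_j\log m_j(t)\,\alpha_j(x)\beta(y)\,y\,\partial_y .
\]
If $m_j(t)\neq1$, then $z_j\in[-r,r]^2$, so $|y|\leq\frac{1+r}2$ on $D_j$. In all cases, therefore, $G$ multiplies $y$ by $m_j(t)$ on $D_j\times\{t\}$.

Both $\Theta$ and $G$ extend by the identity to elements of $\Diff_0(X)$. Let $\phi=G\circ\Theta$. If $\tau(t)<1$, then $F$ and $G$ are the identity on the plaque, and $\Theta$ moves points by at most $\delta$. If $\tau(t)=1$ and $\theta_1(z)\in D_j$, then $z\in C_j$. Hence $|\theta_1(z)-z|\leq\delta$ and $|m_j(t)-(1-\chi(z,t))|\leq2\delta$, which gives the estimate.
\end{proof}

\subsection{Proof of Theorem \ref{t.rearr}}
Let $\cO$ be the set of continuous functions in the $\|\cdot\|_0$-closure of $\{f\circ\phi:\phi\in\Diff_0(X)\}$. It is invariant under $\Diff_0(X)$, which acts by bounded operators. If $f'\in\cO$ and $F$ is a collapsing map, Lemma \ref{l.collapse} and the uniform continuity of $f'$ show that $f'\circ F$ is a limit of functions $f'\circ\phi$. So $\cO$ is also invariant under composition with collapsing maps.

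Fix $\eps>0$. Given $p\in X$, the connectedness of $L_p$ provides $q\in L_p\setminus\{p\}$ with $|f(q)-h(p)|<\eps$. Take a box $B_p$ as in Lemma \ref{l.box}. After shrinking it in the $x$ and $t$ directions and rescaling $x$, we have $|f-h(p)|<\eps$ on the whole of $Z_p=B_p\cap\{y=0\}$. Let $U_p\subset\Int B_p$ be an open neighbourhood of $p$ on which $|h-h(p)|<\eps$.

Extract a finite cover from the $U_p$, and let $Z$ be the union of the corresponding $Z_p$. It is compact and $|Z|=0$. Take $\chi_1,\dots,\chi_N$ from Lemma \ref{l.disjoint} with $\delta=\eps^2$, say $\supp\chi_i\subset U_{p_i}$. Let $F_i$ be the collapsing map of $\chi_i$ in $B_{p_i}$, and let $F=F_1\circ\dots\circ F_N$. Then $f\circ F\in\cO$.

Suppose $\chi_i(p)=1$. The maps $F_j$ with $j\neq i$ fix $p$, the map $F_i$ sends $p$ into $Z_{p_i}$, and all the $F_j$ fix $Z$ pointwise. Thus $F(p)\in Z_{p_i}$ and $|f(F(p))-h(p)|<2\eps$. Consequently
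\[
\|f\circ F-h\|_0\leq(4+\|f\|_\infty+\|h\|_\infty)\,\eps ,
\]
and $h\in\cO$ because $\eps$ is arbitrary.\qed

\section{Prescription of curvature of arbitrary sign}\label{s.main}

We first describe metrics near whose curvature every function can be prescribed. We then construct such a metric whose curvature is within reach of Theorem \ref{t.rearr}.

\subsection{Local prescription}

\begin{defn}
A laminated metric $g$ is \emph{flexible} if there is a positive $\varphi\in\Cil(X)$ such that $\Delta_g\varphi+2K_g\varphi<0$ at every point where $dK_g=0$.
\end{defn}

\begin{proposition}\label{p.local}
If $g$ is flexible, there is $\delta>0$ such that every $f\in\Cil(X)$ with $\|f-K_g\|_0<\delta$ is the curvature of a metric $e^{2u}\psi^*g$, where $u\in\Cil(X)$ and $\psi\in\Diff_0(X)$.
\end{proposition}

\begin{proof}
By compactness, $(-\Delta-2K_g+A|\nabla K_g|^2)\varphi>0$ on $X$ for some large $A$. This operator is an isomorphism $H^2\to H^0$ by Proposition \ref{p.linear}. By \eqref{eq.sigma}, we may fix the smoothing operator $\sigma$ so that
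\[
Pu=-\Delta u-2K_gu+A|\nabla K_g|^2\,\sigma u
\]
is also an isomorphism.

Let $(\gamma_s)$ be the flow of $V=A\nabla K_g$, and put $\psi_u(p)=\gamma_{\sigma u(p)}(p)$. If $\|u\|_2$ is small, then $|V(\sigma u)|\leq\frac12$. The map $\psi_u$ fixes the zeros of $V$. Every other orbit is an injective image of $\R$, on which $\psi_u$ acts by the bijection $s\mapsto s+\sigma u(\gamma_s(p))$. The leafwise Jacobian of $\psi_u$ is that of the flow multiplied by $1+V(\sigma u)$, so it does not vanish. As $\sigma u\in\Cil(X)$, it follows that $\psi_u\in\Diff_0(X)$, an isotopy being $(\psi_{su})_{s\in[0,1]}$.

For $u$ near $0$ in $H^2$, define
\[
\Phi(u)=e^{-2u}\big(K_g\circ\psi_u-\Delta_{\psi_u^*g}\,u\big).
\]
In a reference box $B$, the values at $p$ of $K_g\circ\psi_u$ and of the coefficients of $\Delta_{\psi_u^*g}$ are functions of $p$ and of the leafwise $2$-jet of $\sigma u$ at $p$. These functions are smooth in the jet, with jointly continuous derivatives. They therefore define $C^1$ maps from a neighbourhood of $0$ in $H^2$ to $C^0(B)$, and so does $u\mapsto e^{-2u}$. Hence $\Phi$ is a $C^1$ map into $H^0$, with $\Phi(0)=K_g$ and $D\Phi(0)=P$.

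By the inverse function theorem, each $f$ close to $K_g$ in $H^0$ equals $\Phi(u)$ for some small $u\in H^2$. For the laminated metric $g'=\psi_u^*g$, this reads $\Delta_{g'}u=K_{g'}-fe^{2u}$. If $f\in\Cil(X)$, then $u\in\Cil(X)$ by Remark \ref{rem.reg}, and $e^{2u}g'$ has curvature $f$.
\end{proof}

\subsection{Choice of a background metric}
In this subsection $K$ satisfies the hypothesis and condition (1) of Theorem \ref{thA}. Put
\[
a(p)=\inf_{L_p}K,\qquad b(p)=\sup_{L_p}K .
\]

\begin{proposition}\label{p.background}
Every conformal class contains a flexible metric $g$ with $a\leq K_g\leq b$.
\end{proposition}

The saturation of an open set is open, so $a$ is upper semicontinuous and $b$ is lower semicontinuous. In particular, for continuous $f$ the condition $a<f<b$ defines an open set, and holds with a uniform margin on its compact subsets. The sets
\[
Y^-=\{b\leq0\},\qquad Y^+=\{a\geq0\}
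\]
are compact, saturated and disjoint, and may be empty. On $Y^-$ the leaves are hyperbolic and $a<0$. On $Y^+$ they are elliptic and $a<b$. Off $Y=Y^-\cup Y^+$ we have $a<0<b$.

We construct successively metrics $g_1,g_2,g_3$ in the given class, and write $K_i=K_{g_i}$.

\begin{lemma}\label{l.g1}
There are a metric $g_1$ and disjoint compact neighbourhoods $N^\pm$ of $Y^\pm$ such that
\[
a\leq K_1\leq b\ \text{ and }\ K_1<0\ \text{ on }N^-,\qquad \max(a,0)<K_1<b\ \text{ on }N^+ .
\]
\end{lemma}

\begin{proof}
On $Y^-$, Candel's theorem gives a conformal metric of curvature $-1$. On $Y^+$, the leafwise mean $\overline K$ of $K$ satisfies $0\leq a<\overline K<b$. By Lemma \ref{l.elliptic} it is continuous, and there is a conformal metric of curvature $1$ on $Y^+$. Dividing this metric by $\overline K$ gives one of curvature $\overline K$.

Any $w\in\Cil(Y)$ can be approximated uniformly, along with its leafwise derivatives up to order two, by restrictions of elements of $\Cil(X)$. Indeed, replace each $\xi_Bw$ by $\xi_B\sum_j\tau_j(t)w(z,t_j)$, where the $t_j$ are parameters of plaques of $Y$, and the $\tau_j\geq0$ are continuous, are supported close to $t_j$, and have sum $1$ on all such parameters. Applying this to the conformal factors above, we get a metric $g$ on $X$ in the given class with $K_g<0$ on $Y^-$ and $\max(a,0)<K_g<b$ on $Y^+$. These inequalities persist on disjoint compact neighbourhoods $N^\pm$. We may also assume that $a\leq-2c$ on $N^-$ for some $c>0$.

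Let $\mu:\R\to\R$ be smooth, with $\mu(s)=s$ for $s\leq-2c$ and $-2c\leq\mu(s)\leq\min(s,-c)$ for $s\geq-2c$. Then $\mu(K)<0$ on $X$, and $a\leq\mu(K)\leq b$ on $N^-$. Choose a positive $k_0\in\Cil(X)$ equal to $-K_g$ on $N^-$. Proposition \ref{p.semilinear} gives a solution of $\Delta_gu=-\mu(K)e^{2u}-k_0$, and $e^{2u}g$ has curvature $\mu(K)$ on $N^-$. Take $g_1=e^{2\zeta u}g$, where $\zeta\in\Cil(X)$ equals $1$ near $N^-$ and $0$ near $N^+$.
\end{proof}

\begin{lemma}\label{l.g2}
There is a metric $g_2$ with $a\leq K_2\leq b$ on $X$, and $a<K_2<b$ wherever $K_2\geq0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l.slow} to $g_1$, $Y$ and $N=N^-\cup N^+$, with $\eps$ small and $m$ large, and put $g_2=e^{2u}g_1$. Then $K_2=e^{-2u}(K_1-\Delta u)$, and $K_2=K_1$ on $Y$.

On $N^-$ we may assume $K_1<-\eps$. Then $K_2<0$ and
\[
K_2\geq e^{-2u}(K_1-\eps u)\geq e^{-2u}(1+2u)K_1\geq K_1\geq a .
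\]
We also have $K_2\leq b$ there, because $b>0$ off $Y^-$.

On $N^+$ we may assume $\eps<K_1<b-\eps$. Then $0<K_2\leq K_1+\eps<b$. We also have $K_2>a$ there, because $a<0$ off $Y^+$.

On the compact set $X\setminus\Int N$, the functions $-a$ and $b$ have a positive lower bound. Off $N$ we have $|K_2|\leq e^{-2m}(\|K_1\|_\infty+\eps)$, so $a<K_2<b$ there for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.background}]
We add a rapid oscillation to $g_2$, so that the critical set of the curvature becomes small wherever the curvature is not definitely negative.

By Lemma \ref{l.g2} and semicontinuity, there is $\tau>0$ such that $a+\tau\leq K_2\leq b-\tau$ on $\{K_2\geq-3\tau\}$. Let $\beta\in\Cil(X,[0,1])$ be supported in this set and equal to $1$ on $\{K_2\geq-2\tau\}$. Choose $\eta>0$ with $\eta|dx|^2\leq\tau/2$ in every reference box, norms being taken for $g_2$.

Let $\delta>0$, to be fixed below. Take $(\chi_i)$ from Lemma \ref{l.disjoint} for the cover by interiors of reference boxes, and let $x_i$ be the first coordinate of a reference box whose interior contains $\supp\chi_i$. Put
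\[
w=\eta\lambda^{-2}\beta\sum_i\chi_i\cos(\lambda x_i),\qquad g_3=e^{2w}g_2 .
\]
By \eqref{eq.conf}, we have uniformly on $X$, as $\lambda\to\infty$,
\begin{align*}
K_3&=K_2+\eta\beta\sum_i\chi_i|dx_i|^2\cos(\lambda x_i)+O(\lambda^{-1}),\\
dK_3&=-\lambda\eta\beta\sum_i\chi_i|dx_i|^2\sin(\lambda x_i)\,dx_i+O(1).
\end{align*}
For large $\lambda$ we have $\frac12\leq e^{-2w}\leq2$ and $|K_3-K_2|\leq\tau$. Since $K_3=K_2$ off $\supp\beta$, it follows that $a\leq K_3\leq b$.

Consider the compact set $E=\{K_3\geq-\tau,\ dK_3=0\}$, on which $\beta=1$. At a point of $E$ where $\chi_i=1$ we have $\sin(\lambda x_i)=O(\lambda^{-1})$, and this condition defines a set of area $O(\lambda^{-1})$ in each plaque. So $|E|<2\delta$ for large $\lambda$. Lemma \ref{l.outer} gives $\rho\in\Cil(X,[0,1])$ with $\rho=1$ on $E$ and $\|\rho\|_0\leq\sqrt{2\delta}$. Put
\[
m=\|K_2\|_\infty+\tau,\qquad v=(8m+2)(1-\Delta_{g_2})^{-1}\rho,\qquad\varphi=1+v .
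\]
By Proposition \ref{p.linear}, $0\leq v\leq C\sqrt\delta$, where $C$ depends only on $g_2$ and $m$. We may thus fix $\delta$, before choosing $(\chi_i)$ and $\lambda$, so that $v\leq\min(1,\tau/2)$. Now
\[
\Delta_{g_3}\varphi+2K_3\varphi=e^{-2w}\big(v-(8m+2)\rho\big)+2K_3(1+v).
\]
On $E$ this is at most $-\frac12(8m+1)+4m<0$. At the other critical points of $K_3$ we have $K_3<-\tau$, and it is at most $2v-2\tau<0$. So $g_3$ is flexible.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}
Assume (1), and let $g$ be a laminated metric. Proposition \ref{p.background} gives a flexible metric $g'$ conformal to $g$ with $a\leq K_{g'}\leq b$. By Theorem \ref{t.rearr}, we can make $\|K\circ\phi-K_{g'}\|_0$ arbitrarily small with $\phi\in\Diff_0(X)$. By Proposition \ref{p.local}, $K\circ\phi$ is then the curvature of a metric $e^{2u}\psi^*g'$. The pull-back of this metric by $\phi^{-1}$ has curvature $K$ and is conformal to $(\psi\circ\phi^{-1})^*g$. This proves (3), which implies (2).

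Assume (2), say $K=K_g$. Suppose that $K\leq0$ on a leaf $L$. Lemma \ref{l.barrier}, applied to $-K$ on the compact lamination $\overline L$, gives $v$ with $K-\Delta v<0$ on $\overline L$. The curvature of $e^{2v}g$ on $L$ is then bounded above by a negative constant, so $L$ is hyperbolic by the Ahlfors--Schwarz lemma. Suppose instead that $K\geq0$ on $L$. The same lemma gives $v$ with $K+\Delta v>0$ on $\overline L$. The curvature of the complete metric $e^{-2v}g$ on $L$ is then bounded below by a positive constant, so $L$ is elliptic by the Bonnet--Myers theorem. These two statements amount to (1).\qed

\subsection{The exceptional functions}\label{ss.sharp}
We now show that the hypothesis of Theorem \ref{thA} is needed for every constant $c\geq0$. By scaling, it suffices to treat $c=0$ and $c=1$. Let $X=S\times(\{1,2,\dots\}\cup\{\infty\})$, where $S$ is a closed surface. A laminated metric is a sequence of metrics $g_n$ on $S$ converging smoothly to a metric $g_\infty$. In both examples $K=c$ on the leaf at infinity, and $K$ is non-constant and satisfies the sign condition on the others. Thus $K$ is a curvature function on each leaf.

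\heading{Tori}
Let $S=(\R/2\pi\mathbb Z)^2$, $c=0$, and $K(x,y,n)=\frac1n\big(\sin x+\frac{(-1)^n}2\big)$. Suppose that $K$ is the curvature of a laminated metric. Apply the Gauss--Bonnet formula to $g_n$, and let $n\to\infty$ through even and through odd values. We get $\int_S(\sin x\pm\frac12)\,dA_{g_\infty}=0$ for both signs, which is absurd.

\heading{Spheres}
Let $S$ be the sphere and $c=1$. Take a dense sequence $(f_n)$ of non-constant functions in $C^\infty(S)$, and $\eps_n>0$ such that $|\eps_nf_n|<1$ and $\eps_nf_n\to0$ smoothly. Let $K(\cdot,n)=1+\eps_nf_n$. This function is positive, so it satisfies condition (1) on all leaves.

Suppose that it is the curvature of a laminated metric. Then $g_\infty$ is round, and by fact (U) of the appendix there are conformal diffeomorphisms $h_n:(S,g_n)\to(S,g_\infty)$ tending smoothly to the identity. Let $f\neq0$ be a first spherical harmonic of $g_\infty$, and let $V_n=h_n^*\nabla f$. The Kazdan--Warner identity \cite{KW1} states that $\int_SV_n(K_{g_n})\,dA_{g_n}=0$. Hence $\int_SV_n(f_n)\,dA_{g_n}=0$. Along a subsequence with $f_n\to f$ we obtain $\int_S|\nabla f|^2dA_{g_\infty}=0$, which is absurd.

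\section{Smooth prescription}\label{s.smooth}

In this section $(M,\cF)$ is a closed manifold with a smooth foliation by surfaces, and \emph{smooth} means smooth on $M$. A smooth metric on $T\cF$ extends to a Riemannian metric on $M$, so we only consider leafwise metrics.

\subsection{Existence of smooth solutions}
Theorem \ref{thC} follows from Theorem \ref{thA} and the next result. All limits below are in $\Cil$, that is, uniform with all leafwise derivatives.

\begin{proposition}
Let $g$ be a laminated metric whose curvature $K$ is smooth and non-constant on each leaf. Then $g$ is a limit of smooth metrics of curvature $K$.
\end{proposition}

\begin{proof}
Call an open set $W$ \emph{good} if the following holds. Whenever $g_n\to g$ are smooth metrics and $e_n\to0$ are smooth functions supported in a fixed compact subset of $W$, there are smooth metrics $g_n'\to g$ with $K_{g'_n}=K_{g_n}+e_n$ for large $n$. A union of good sets is good, as one sees by splitting $e_n$ with a smooth partition of unity and making finitely many successive corrections. Let $G$ be the largest good set. It suffices to prove that $G=M$, since we may then take mollifications $g_n$ of $g$ and $e_n=K-K_{g_n}$.

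First, $G$ contains every point where $dK\neq0$. Indeed, take a foliated chart $W$ around such a point in which $\partial_xK$ has a positive lower bound. For large $n$, the equation
\[
K_{g_n}(x',y,t)=(K_{g_n}+e_n)(x,y,t)
\]
defines smooth diffeomorphisms $\phi_n(x,y,t)=(x',y,t)$, supported in $\supp e_n$ and tending to the identity. We take $g'_n=\phi_n^*g_n$. In particular, $G$ meets each leaf $L$.

It remains to show that $G\cap L$ is closed in $L$. Let $p\in L$ be in its closure, and let $q\in G\cap L$ be close to $p$ in $L$, with $q\neq p$. Extend the short geodesic from $p$ to $q$ slightly at both ends, and let $c(y)$ be the geodesic orthogonal to it at its initial point. Copy the curve $c$ into the nearby plaques of a smooth foliated chart. The $g_n$-geodesics normal to these curves define Fermi coordinates
\[
E_n:[0,\ell]\times J\times T\to M,
\]
where $J$ is a small compact interval and $T$ a small compact transverse disc. For large $n$ these are smooth foliated charts, and they converge to the laminated chart $E$ defined in the same way by $g$. We have $p=E(x_p,0,t_0)$ and $q=E(x_q,0,t_0)$ with $0<x_p<x_q<\ell$. Shrinking $J$ and $T$, choose a compact interval $I\subset(x_p,\ell)$ around $x_q$ with $E(I\times J\times T)\subset G$. Choose an open neighbourhood $W$ of $p$ with closure in the interior of $E([0,\min I]\times J\times T)$.

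Let the $e_n$ be supported in $W$. In the chart $E_n$ we have $g_n=dx^2+f_n^2dy^2$, with $\partial_x^2f_n+K_{g_n}f_n=0$. Let $h_n$ solve
\[
\partial_x^2h_n+(K_{g_n}+e_n)h_n=0
\]
with the same Cauchy data as $f_n$ at $x=0$. Then $h_n-f_n$ is smooth and tends to $0$. For large $n$ it vanishes when $x$ is small or $(y,t)$ is near the boundary of $J\times T$. Let $\beta(x)$ be smooth, equal to $1$ to the left of $I$ and to $0$ to the right of $I$. Replacing $f_n$ by $f_n+\beta(h_n-f_n)$ gives smooth metrics on $M$ which tend to $g$. Their curvatures are $K_{g_n}+e_n-e_n'$, where $e_n'\to0$ is smooth and supported in $E_n(I\times J\times T)$. For large $n$ these supports lie in a fixed compact subset of $G$, so the error $e_n'$ can be corrected. Thus $W$ is good and $p\in G$.
\end{proof}

\subsection{Irregularity of Candel's metric}

\begin{proof}[Proof of Theorem \ref{thD}]
Let $(\Sigma,g)$ be a closed oriented hyperbolic surface. Choose a non-separating simple closed geodesic, with a collar $\{|r|<4\eps\}$ in which $g=dr^2+\cosh^2r\,dy^2$.

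There is a smooth metric $g'$, equal to $g$ off $\{|r|<2\eps\}$, with $K_{g'}\leq-1$ and $K_{g'}\not\equiv-1$. To see this, let $k\geq1$ be a smooth even function, close to $1$ but not identically $1$, with $k=1$ for $|r|\geq\eps$. A suitably normalized positive even solution of $f''=kf$ equals $\cosh(|r|-s)$ for $|r|\geq\eps$, where $|s|<\eps$. The annulus $\{|r|\leq2\eps+s\}$ with the metric $dr^2+f^2dy^2$ has curvature $-k$, and can be glued in place of $\{|r|\leq2\eps\}$.

Let $\omega=\zeta(r)\,dr$, where $\zeta\geq0$ is smooth, is supported in $(3\eps,4\eps)$ and has integral $1$. On the associated infinite cyclic cover $\widehat\Sigma$ we have $\omega=dH$, with $H$ integer-valued off the lifts of $\{3\eps<r<4\eps\}$. For $\lambda>0$, foliate $M=\Sigma\times\R/2\pi\mathbb Z$ by
\[
d\theta+\lambda\sin\theta\;\omega=0 .
\]
The leaves cover $\Sigma$, so they are hyperbolic. One of them is $\{\theta=0\}$. Another, which we call $L$, is the copy of $\widehat\Sigma$ given by $\tan(\theta/2)=e^{-\lambda H}$. Put $\theta_n=2\arctan e^{-\lambda n}$. Let $\tau$ be a smooth function on the circle with values in $[0,1]$, supported in $(\theta_1,\theta_{-1})$, with $\tau(\theta_0)=1$. Give the leaves the smooth metric $\hat g=g+\tau(\theta)(g'-g)$, and let $e^{2u}\hat g$ be Candel's metric.

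On $\{\theta=0\}$ we have $\hat g=g$, so $u=0$. On $L\cong\widehat\Sigma$, the metric $\hat g$ equals $g'$ on one lift of $\{|r|<2\eps\}$ and $g$ elsewhere. It does not depend on $\lambda$, and so neither does $u|_L$. This function is bounded, is non-negative by the Ahlfors--Schwarz lemma, and is not identically zero. Since
\[
\Delta u=K_{\hat g}+e^{2u}\leq e^{2u}-1\leq C_0u ,
\]
the strong maximum principle gives $u>0$ on $L$.

Fix $p\in\Sigma$ outside the collar, and let $p_n=(p,\theta_n)\in L$. Far out in the end where $H\to+\infty$, the metric is the lift of $g$, and $\Delta u=qu$ with $q=(e^{2u}-1)/u$ bounded. Apply Harnack's inequality along the translates of a fixed path from $p_0$ to $p_1$. We obtain constants $c,C>0$, independent of $\lambda$, such that for $n\geq0$
\[
u(p,\theta_n)-u(p,0)=u(p_n)\geq ce^{-Cn}.
\]
As $\theta_n\leq2e^{-\lambda n}$, the function $u$ is not $\alpha$-H\"older when $\lambda>C/\alpha$.
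\end{proof}

\begin{rem}\label{rem.susp}
This foliation is a suspension, so the smooth prescription theorem of \cite[\S5.2, arXiv version]{AS} does not hold as stated. Its proof lifts the data to a product $\mathbb D\times T$ and applies the implicit function theorem. This requires bounds on the transverse derivatives of the lifted data in the product coordinates, which can fail when the holonomy has unbounded derivatives. The main theorem of \cite{AS} is not affected.
\end{rem}

\section{Appendix: laminations by elliptic surfaces}

We use two classical facts about the sphere. Let $\Ss^2\subset\R^3$ be the unit sphere.
\begin{itemize}
\item[(U)] For each smooth metric $g$ on $S^2$ there is a unique orientation-preserving conformal diffeomorphism $(S^2,g)\to\Ss^2$ with prescribed values at three points. It depends continuously on $g$ in the $C^\infty$ topologies \cite{AhBe,EE}.
\item[(B)] For each probability measure $\nu$ on $\Ss^2$ with positive continuous density, there is a M\"obius transformation $m$ such that $m_*\nu$ has its centre of mass at the origin. Up to composition on the left with an isometry, $m$ is unique and depends continuously on the density \cite{Hersch,DE}.
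\end{itemize}
The following lemma is known (compare \cite{Candel,Ghys2}). We include a short proof.

\begin{lemma}\label{l.elliptic}
Let $Y$ be a compact lamination all of whose leaves are elliptic, with a laminated metric $g$. The leafwise mean of a continuous function is continuous, and the conformal class of $g$ contains a metric of curvature $1$.
\end{lemma}

\begin{proof}
The leaves are spheres or projective planes. By Reeb stability for laminations \cite[Chapter 11]{CC}, a neighbourhood of each leaf is the image of a local isomorphism of laminations $S^2\times T\to Y$ which restricts on each $S^2\times\{t\}$ to the universal covering of a leaf. The first assertion follows.

By (U) and (B), each metric on $S^2$ is conformal to a unique round metric of curvature $1$ for which the original area measure has its centre of mass at the origin. This round metric depends continuously on the original one in the $C^\infty$ topology. By uniqueness, the construction commutes with all diffeomorphisms of $S^2$. Applied to the lifts of $g$, it therefore descends to a laminated metric on $Y$.
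\end{proof}

\end{document}
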